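\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
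\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\len}{\ell}

\title{A short proof of stabilization in alternating HRS tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 16G10, 18E40}
\keywords{HRS tilt, torsion pair, realization functor, derived equivalence}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Han and He: when a
torsion pair over a finite-dimensional algebra is tilted alternately
forward and backward, all realization functors beyond an explicit step
are equivalences. The number of steps is bounded by the length of a
single extension group, and the equivalences come from the
two-out-of-six property. The Chen--Han--Zhou criterion is not used, nor
is any structure theory of the intermediate hearts.
\end{abstract}

\maketitle

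\section{Introduction}

A torsion pair in an abelian category $\A$ determines a second heart in
$\Db(\A)$, the tilt of Happel, Reiten and Smal{\o} \cite{HRS}. A
realization functor \cite{BBD} compares the derived category of this
heart with $\Db(\A)$, and may fail to be an equivalence. Noohi gives a
model for the category obtained by tilting twice \cite{Noohi}. Chen, Han
and Zhou show that this category embeds in $\A$, and that the first
realization functor is an equivalence precisely when the embedding is
dense \cite{CHZ}. For hereditary torsion pairs, and in global dimension
at most two, their criterion can be tested on a generator; see
\cite{PV,Pavon}.

Han and He \cite{HH} continue the process indefinitely, tilting forward
and backward in turn and passing to a new derived category each time.
This produces abelian categories and realization functors
\[
\A=\A^{(0)},\ \A^{(1)},\ \A^{(2)},\ \ldots,\qquad
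G^{(m)}:\Db(\A^{(m)})\longrightarrow\Db(\A^{(m-1)})\quad(m\ge1).
\]
The purpose of this paper is to simplify the proof of their main
theorem.

\begin{thmx}[{\cite[Theorem~1]{HH}}]\label{thm:main}
Let $\A=\mod\Lambda$, where $\Lambda$ is a finite-dimensional algebra
over an arbitrary field. Let $P_1,\ldots,P_r$ represent the
indecomposable projective modules, and set
$d_\Lambda=\sum_{i}(\len(P_i)-1)$. Then each torsion pair in $\A$ admits
an integer $N$ with $0\le N\le d_\Lambda$ such that $G^{(m)}$ is a
triangle equivalence whenever $m\ge2N+1$.
\end{thmx}

We obtain it from a statement with no projectives or simple objects in
it.

\begin{thmx}\label{thm:test}
Let $(\T,\F)$ be a torsion pair in an essentially small abelian category
$\A$. Suppose that $Q\in\F$ and $L\in\T$ are such that every object of
$\F$ is a quotient of some $Q^a$ and every object of $\T$ embeds in some
$L^b$, with $a,b$ finite. If the $\End(L)$--$\End(Q)$-bimodule
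$\Ext^1_\A(Q,L)$ has finite length $N$, then $G^{(m)}$ is a triangle
equivalence whenever $m\ge2N+1$.
\end{thmx}

As in \cite{HH}, the even hearts form a descending chain of subcategories
$\C_n\subseteq\A$, and one has to find an equality in the chain and turn
it into derived equivalences. For the first task, Han and He prove that
$\C_n$ is closed under subobjects, construct projective covers inside it,
and compare their lengths; they also identify $\C_n$ with the module
category of a quotient algebra. For the second, they apply the
Chen--Han--Zhou criterion at every step, together with its independence
of the choice of realization functor. We replace these arguments by two
observations.
\begin{enumerate}
\item The objects $Q$ and $L$ lie in every $\C_n$, and $\C_n$ is
determined by the extensions of $Q$ by $L$ that it contains. The chain
of categories is therefore a chain of submodules of $\Ext^1_\A(Q,L)$.
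\item The composite $G^{(m)}G^{(m+1)}$ preserves the standard hearts, so
it is easy to see when it is an equivalence. Once all later composites
of this kind are equivalences, so are their factors. This is the
two-out-of-six property, in the terminology of \cite{DHKS}.
\end{enumerate}
Two auxiliary results are known. Lemma~\ref{lem:standard} is standard,
and Lemma~\ref{lem:ff} is part of \cite[Proposition~3.1]{CHZ}, where the
groups $\Ext^1_\A(F,T)$ with $F\in\F$ and $T\in\T$ already appear as the
obstruction to density. We prove both, so that the argument rests only on
basic facts about hearts and Yoneda extensions.

Section~\ref{sec:tower} sets up the tower of tilts.
Section~\ref{sec:composites} treats consecutive realization functors, and
Section~\ref{sec:test} proves the two theorems.

\section{The tower of tilts}\label{sec:tower}

Subcategories are taken to be full and isomorphism closed. Fix a torsion
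pair $(\T,\F)$ in an essentially small abelian category $\A$. For
$X\in\A$, let $\eta_X\in\Ext^1_\A(fX,tX)$ be the class of the torsion
sequence $0\to tX\to X\to fX\to0$. Recall that $\T$ is closed under
quotients and $\F$ under subobjects. In a triangulated category,
$\mathcal X*\mathcal Y$ consists of the objects $Z$ that lie in a
triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and
$Y\in\mathcal Y$.

We use two basic facts. First, the short exact sequences in a heart are
the triangles with all three terms in it \cite[1.3.6 and 3.1.17]{BBD}.
Thus $\Hom(X,Y[1])$ is the Yoneda group $\Ext^1(X,Y)$ of the heart, and a
triangle functor taking one heart into another is exact on it. Second,
for objects $X,Y$ of an abelian category $\HH$ and $i\ge1$, every
morphism $X\to Y[i]$ in $\Db(\HH)$ is a Yoneda product of $i$ classes of
short exact sequences \cite[III.5]{GM}.

The following is the construction of \cite[Definition~2.2]{HH}, in
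notation that treats both parities alike.

\begin{definition}
Put $\A^{(0)}=\A$, with the pair $(\T,\F)$. Given $\A^{(m)}$ and its
torsion pair, view $\A^{(m)}$ as the standard heart of
$\D_m=\Db(\A^{(m)})$. Define $\T_m,\F_m\subseteq\D_m$ by writing the pair
as $(\T_m,\F_m)$ for even $m$ and as $(\F_m[1],\T_m)$ for odd $m$. By
\cite[I.2]{HRS}, both
\[
\T_m*\F_m\qquad\text{and}\qquad\F_m[1]*\T_m
\]
are hearts of bounded $t$-structures on $\D_m$, with respective torsion
pairs $(\T_m,\F_m)$ and $(\F_m[1],\T_m)$. One of them is $\A^{(m)}$. The
other is $\A^{(m+1)}$, the \emph{forward tilt} if $m$ is even and the
\emph{backward tilt} if $m$ is odd.
\end{definition}

For $m\ge1$, let $G^{(m)}:\D_m\to\D_{m-1}$ be any \emph{realization
functor}, that is, a triangle functor whose restriction to $\A^{(m)}$ is
the inclusion. Such functors exist \cite{BBD,KV}. Since $G^{(m)}$
commutes with shifts, it induces equivalences
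\begin{equation}\label{eq:TF}
\T_m\xrightarrow{\ \sim\ }\T_{m-1},\qquad
\F_m\xrightarrow{\ \sim\ }\F_{m-1}.
\end{equation}
It therefore takes each of the two hearts in $\D_m$ into the heart in
$\D_{m-1}$ given by the same formula. In particular it restricts to an
exact functor
\[
E_m:\A^{(m+1)}\longrightarrow\A^{(m-1)}.
\]

For the next lemma, compare \cite[3.1.16--3.1.17]{BBD} and
\cite[Corollaries~2.5 and~2.8]{CHZ}.

\begin{lemma}\label{lem:standard}
Let $\Phi:\Db(\HH)\to\D$ be a triangle functor that restricts to an
equivalence from $\HH$ to a heart $\HH'\subseteq\D$.
\begin{enumerate}
\item For $X,Y\in\HH$, the map
$\Phi^i:\Hom(X,Y[i])\to\Hom(\Phi X,\Phi Y[i])$ is bijective for $i\le1$
and injective for $i=2$.
\item If $\D=\Db(\HH')$ with its standard heart, then $\Phi$ is an
equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides vanish for $i<0$, and for $i=0,1$ they are the groups $\Hom$
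and $\Ext^1$ of the equivalent categories $\HH$ and $\HH'$. Let $i\ge2$
and suppose that $\Phi^{i-1}$ is always bijective. Write $u:X\to Y[i]$ as
$\delta[i-1]\circ v$, where $\delta$ is the class of a short exact
sequence $0\to Y\to Z\to W\to0$ and $v:X\to W[i-1]$. If $\Phi u=0$, then
$\Phi v$ factors through the image under $\Phi$ of $Z[i-1]\to W[i-1]$.
Since $\Phi^{i-1}$ is bijective, $v$ factors through $Z[i-1]\to W[i-1]$,
and $u=0$. So $\Phi^i$ is injective, which gives (i).

In (ii), every morphism of positive degree between objects of $\HH'$ is a
product of morphisms of degree one, and these lift. Thus all $\Phi^i$ are
surjective, and by induction bijective. As $\HH$ generates $\Db(\HH)$,
the five lemma shows that $\Phi$ is fully faithful. Its essential image
is then a triangulated subcategory containing $\HH'$, so it is $\D$.
\end{proof}

\section{Consecutive realization functors}\label{sec:composites}

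\begin{lemma}\label{lem:ff}
For odd $m$, the functor $E_m$ is fully faithful.
\end{lemma}

\begin{proof}
Call a pair $(X,Y)$ in $\D_m$ \emph{good} if $G^{(m)}$ is bijective on
$\Hom(X,Y[i])$ for $i\le0$ and injective for $i=1$. We have
$\T_m\subseteq\A^{(m)}$ and $\F_m\subseteq\A^{(m)}[-1]$. So for
$X,Y\in\T_m\cup\F_m$, a shift identifies $\Hom(X,Y[i])$ with a group
$\Hom(X',Y'[j])$, where $X',Y'\in\A^{(m)}$ and $j\le i+1$. Such pairs are
good by Lemma~\ref{lem:standard}(i). Goodness is preserved by extensions
in either variable, by the five lemma for $i\le0$ and the four lemma for
$i=1$. Hence every pair in $\T_m*\F_m=\A^{(m+1)}$ is good. Take $i=0$.
\end{proof}

The next proposition takes the place of both the Chen--Han--Zhou
criterion and \cite[Proposition~3.6]{HH}.

\begin{proposition}\label{prop:six}
If $E_m$ is an equivalence, then $G^{(j)}$ is an equivalence for all
$j\ge m$.
\end{proposition}

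\begin{proof}
Put $K_j=G^{(j)}G^{(j+1)}:\D_{j+1}\to\D_{j-1}$. Since $G^{(j+1)}$ is the
inclusion on $\A^{(j+1)}$ and $G^{(j)}$ is the inclusion on $\A^{(j)}$,
the restrictions of $K_j$ to the two hearts of $\D_{j+1}$ are
\[
E_j:\A^{(j+1)}\longrightarrow\A^{(j-1)}
\qquad\text{and}\qquad
E_{j+1}:\A^{(j+2)}\longrightarrow\A^{(j)}.
\]
If $E_j$ is an equivalence, then so is $K_j$, by
Lemma~\ref{lem:standard}(ii). By \eqref{eq:TF}, this triangle equivalence
identifies $\T_{j+1},\F_{j+1}$ with $\T_{j-1},\F_{j-1}$, and hence
identifies the hearts built from them. So $E_{j+1}$ is an equivalence.
By induction, $K_j$ is an equivalence for all $j\ge m$.

For such $j$, the functor $G^{(j+1)}$ has the left quasi-inverse
$K_j^{-1}G^{(j)}$ and the right quasi-inverse $G^{(j+2)}K_{j+1}^{-1}$.
It is therefore an equivalence, and so is
$G^{(j)}\simeq K_j(G^{(j+1)})^{-1}$.
\end{proof}

\section{One extension group and stabilization}\label{sec:test}

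Let $\C_n$ be the essential image of
$E_1E_3\cdots E_{2n-1}:\A^{(2n)}\to\A$, with $\C_0=\A$. This functor is
exact and, by Lemma~\ref{lem:ff}, fully faithful. Hence $\C_n$ is closed
under finite direct sums, kernels and cokernels in $\A$. It contains $\T$
and $\F$ by \eqref{eq:TF}. Moreover $\C_n\supseteq\C_{n+1}$, and equality
means that $E_{2n+1}$ is an equivalence. In view of
Proposition~\ref{prop:six}, it remains to find one equality in this
chain.

For $F\in\F$ and $T\in\T$, let
\[
V_n(F,T)\subseteq\Ext^1_\A(F,T)
\]
be the set of extensions whose middle term lies in $\C_n$. Pullbacks,
pushouts and Baer sums are built from direct sums, kernels and cokernels,
so $V_n$ is an additive subfunctor of $\Ext^1_\A$ on
$\F^{\mathrm{op}}\times\T$. We write $j\eta p$ for the class obtained
from $\eta$ by pullback along $p$ and pushout along $j$.

\begin{lemma}\label{lem:detect}
Let $F,F'\in\F$ and $T,T'\in\T$. Let $p:F'\to F$ be an epimorphism and
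$j:T\to T'$ a monomorphism in $\A$. A class $\eta\in\Ext^1_\A(F,T)$ lies
in $V_n(F,T)$ if and only if $j\eta p$ lies in $V_n(F',T')$.
\end{lemma}

\begin{proof}
One direction is functoriality. For the other, let $X$, $Y$, $Z$ be the
middle terms of $\eta$, $\eta p$, $j\eta p$. There are exact sequences
\[
0\to Y\to Z\to\Coker j\to0,\qquad 0\to\Ker p\to Y\to X\to0,
\]
in which $\Coker j\in\T\subseteq\C_n$ and $\Ker p\in\F\subseteq\C_n$. If
$Z\in\C_n$, the first gives $Y\in\C_n$, and the second then gives
$X\in\C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The groups $V_n(Q,L)$ form a descending chain of subbimodules of
$\Ext^1_\A(Q,L)$, so $V_n(Q,L)=V_{n+1}(Q,L)$ for some $n\le N$. Given
$X\in\A$, choose an epimorphism $p:Q^a\to fX$ and a monomorphism
$j:tX\to L^b$. The class $j\eta_Xp$ is a $b\times a$ matrix over
$\Ext^1_\A(Q,L)$. By Lemma~\ref{lem:detect} and additivity, $X$ belongs
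to $\C_s$ exactly when all entries of this matrix lie in $V_s(Q,L)$.
Taking $s=n,n+1$ gives $\C_n=\C_{n+1}$. Thus $E_{2n+1}$ is an
equivalence, and Proposition~\ref{prop:six} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work with right modules and write $D$ for duality over the ground
field. Put
\[
P=\bigoplus_{P_i\notin\T}P_i,\qquad Q=P/tP,\qquad L=t(D\Lambda).
\]
Each $F\in\F$ is a quotient of a finite sum of modules $P_i$, and every
map $P_i\to F$ kills $tP_i$. So $F$ is a quotient of some $Q^a$. Each
$T\in\T$ embeds in some $(D\Lambda)^b$, and hence in its torsion part
$L^b$.

The left action of $\Lambda$ on $D\Lambda$ is by endomorphisms, so it
preserves $L$. As $P$ is projective, the connecting homomorphism of
$0\to tP\to P\to Q\to0$ is a surjection of left $\Lambda$-modules
\[
D(tP)\simeq\Hom_\Lambda(tP,D\Lambda)=\Hom_\Lambda(tP,L)
\twoheadrightarrow\Ext^1_\Lambda(Q,L).
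\]
Every $\End(L)$--$\End(Q)$-subbimodule of the target is a left
$\Lambda$-submodule. Since $tP_i\ne P_i$ for $P_i\notin\T$, the bimodule
length $N$ of the target satisfies
\[
N\le\len(tP)\le\sum_{P_i\notin\T}\bigl(\len(P_i)-1\bigr)\le d_\Lambda.
\]
Now apply Theorem~\ref{thm:test}.
\end{proof}

We close by recovering two variants given in \cite{HH}. Neither is needed
above.

\begin{remark}
Theorem~\ref{thm:test} also applies to $Q=\Lambda/t\Lambda$ and
$L=t(D\Lambda)$. Here $t\Lambda=\Ann Q=\Ann\F$, and the subbimodule $L$
of $D\Lambda$ equals $D(\Lambda/\Ann L)=D(\Lambda/\Ann\T)$. The group
$\Ext^1_\Lambda(Q,L)$ is the cokernel of the restriction map
$\Hom_\Lambda(\Lambda,L)\to\Hom_\Lambda(t\Lambda,L)$, which is dual to
$t\Lambda\to\Lambda/\Ann\T$. Hence
\[
\Ext^1_\Lambda(Q,L)\simeq D(\Ann\T\cap\Ann\F)
\]
as $\Lambda$-bimodules. So $N$ may be bounded by the bimodule length of
$\Ann\T\cap\Ann\F$, as in \cite[Corollary~4.9]{HH}.
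\end{remark}

\begin{remark}
By \cite[Theorem~3.7]{HH}, Theorem~\ref{thm:main} holds in any length
category with finitely many simple objects, all having projective covers
$P_i$. An object $L$ may then be unavailable, but Lemma~\ref{lem:detect}
still suffices. Define $P$ and $Q$ as in the proof of
Theorem~\ref{thm:main}. For $T\in\T$, each class in $\Ext^1_\A(Q,T)$ is
$g\eta_P$ for some $g:tP\to T$. The image of $g$ lies in $\T$, so by
Lemma~\ref{lem:detect} the condition $g\eta_P\in V_n(Q,T)$ depends only
on $\Ker g$. The subobjects of $tP$ that occur as kernels satisfying it
include $tP$. They are closed under enlargement by functoriality, and
under finite intersection by additivity. If $U_n$ is the least of them,
then
\[
V_n(Q,T)=\{g\eta_P: g(U_n)=0\}.
\]
The $U_n$ increase with $n$, so $U_N=U_{N+1}$ for some
$N\le\len(tP)\le\sum_i(\len(P_i)-1)$. Then $V_N(Q,-)=V_{N+1}(Q,-)$.
Lemma~\ref{lem:detect}, with $j$ the identity, gives $\C_N=\C_{N+1}$, and
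Proposition~\ref{prop:six} applies as before.
\end{remark}

\end{document}
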